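\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\Tr{\operatorname{Tr}}
\def\id{\operatorname{Id}}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother

\begin{document}
\title[Conformally complex space forms]
{A short proof of the rigidity of conformally complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bla\v zi\'c and Gilkey showed that a conformally complex space form of dimension at least $8$ is locally conformal to complex projective space or to its dual. We give a one page proof. The second Bianchi identity is evaluated twice, on vectors chosen so that the Ricci tensor does not appear. The first evaluation shows that the fundamental $2$-form is closed, and the second that the almost complex structure is integrable. We also treat dimension $6$ and recover the applications to conformally Osserman manifolds.
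\end{abstract}
\keywords{Bianchi identity, conformally complex space form, conformally Osserman manifold, Weyl tensor.
\newline 2020 {\it Mathematics Subject Classification.} 53B20, 53B35.}
\maketitle

\section{Introduction}\label{sect-1}

\subsection{The Weyl tensor}
Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $m\ge3$ with Levi-Civita connection $\nabla$. Our sign convention is $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, and $R(x,y,z,w)=g(R(x,y)z,w)$. For a symmetric $2$-tensor $h$, put
\begin{equation}\label{eqn-1.a}
\begin{aligned}
L_h(x,y,z,w):={}&h(x,w)g(y,z)-h(x,z)g(y,w)\\
&+g(x,w)h(y,z)-g(x,z)h(y,w)\,.
\end{aligned}
\end{equation}
The unit sphere has curvature tensor $R_0:=\frac12L_g$. If $\rho$ is the Ricci tensor and $\tau$ is the scalar curvature, the {\it Weyl tensor} $W$ is determined by
$$R=W+L_s\quad\text{where}\quad s:=\tfrac1{m-2}\big(\rho-\tfrac{\tau}{2(m-1)}g\big)\,.$$
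It is trace free, and the operator $W(x,y)$ depends only on the conformal class of $g$.

\subsection{The model spaces}
A {\it Hermitian almost complex structure} is an orthogonal endomorphism $\Phi$ of $TM$ with $\Phi^2=-\id$. It determines the $2$-form $\omega(x,y):=g(\Phi x,y)$ and the tensor
\begin{equation}\label{eqn-1.b}
R_\Phi(x,y,z,w):=\omega(x,w)\omega(y,z)-\omega(x,z)\omega(y,w)-2\omega(x,y)\omega(z,w)\,.
\end{equation}
Let $m=2n$. Complex projective space $\mathbb{CP}^n$ and its negatively curved dual ${}^*\mathbb{CP}^n$, scaled to have holomorphic sectional curvature $\pm4$, are symmetric spaces with $R=\pm(R_0+R_\Phi)$; see \cite[Chapter IX, \S7]{KN}.

\subsection{Conformally complex space forms}
Following \cite{BG}, we call $(M,g)$ a {\it conformally complex space form} if
$$W=\lambda_0R_0+\lambda_1R_\Phi\,,$$
where $\Phi$ is a smooth Hermitian almost complex structure, the $\lambda_i$ are smooth functions, and $\lambda_1$ has no zeros. Our purpose is to give a simple proof of the main result of Bla\v zi\'c and Gilkey \cite[Theorem 1.1]{BG}:

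\begin{theorem}\label{thm-1.1}
Every conformally complex space form of dimension $m\ge8$ is locally conformally equivalent to $\mathbb{CP}^n$ or to ${}^*\mathbb{CP}^n$.
\end{theorem}

A short supplement to the argument gives the following result, which is due to Nikolayevsky \cite[Theorem 2]{N1}. The corresponding statement for $m=4$ is false; see \cite[\S1]{N3}.

\begin{theorem}\label{thm-1.2}
Theorem \ref{thm-1.1} remains true for $m=6$.
\end{theorem}

\subsection{Earlier proofs}
The proof in \cite{BG} adapts an argument of Tricerri and Vanhecke \cite{TV}. It rescales $g$ so that $\lambda_1=\pm1$, expands the second Bianchi identity with all its $\nabla\rho$ terms, and eliminates these terms in several stages to obtain $\nabla\Phi=0$. It then shows that $g$ is Einstein and applies the classification in \cite{TV}.

Nikolayevsky \cite{N1,N2,N3} has proved much more general theorems. The route in \cite{N1} passes through the Derdzi\'nski--Shen theorem on Codazzi tensors and known cases of the Osserman conjecture. In \cite{N3}, the Bianchi identity is solved as a linear system for the connection and the Cotton tensor. Roter's theorem on parallel Weyl tensors is then applied, and a further argument identifies the Ricci tensor.

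We take from \cite{BG} the rescaling and the plan of proving $\nabla\Phi=0$ first. Testing the Bianchi identity on mutually orthogonal complex lines is also an established device \cite{TV,BG,Ka}. The simplification here is to use only components of the identity from which $\nabla\rho$ is absent. Once isotropic complex vectors are admitted, these components suffice. They are given by the single formula (\ref{eqn-2.c}), and two substitutions in it show that $g$ is K\"ahler. Apart from the Bianchi identity, the only theorem used is Cartan's: a locally symmetric space is determined up to local isometry by its curvature tensor at a point.

\subsection{The conformal Jacobi operator}
For a unit vector $x$, let $\tilde J_W(x)$ be the self-adjoint, trace free endomorphism $y\mapsto W(y,x)x$ of $x^\perp$. The manifold is {\it conformally Osserman} if, in each tangent space, the spectrum of $\tilde J_W(x)$ is independent of $x$. As in \cite{BG}, combining rigidity with algebraic results of Chi \cite{Chi} yields the next statement. It contains \cite[Theorems 1.3 and 1.4]{BG}; the case $m=6$ is covered by \cite{N1}.

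\begin{theorem}\label{thm-1.3}
Let $(M,g)$ be conformally Osserman.
\begin{enumerate}
\item If $\tilde J_W$ has a single eigenvalue at every point, then $W=0$. This is always the case when $m$ is odd.
\item If $m\ge6$ and $\tilde J_W$ has two eigenvalues, of multiplicities $1$ and $m-2$, at every point, then $(M,g)$ is locally conformally equivalent to $\mathbb{CP}^n$ or to ${}^*\mathbb{CP}^n$.
\item If $m\equiv2$ mod $4$, the conclusion of Assertion (2) holds on the open set where $W\ne0$.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section \ref{sect-2} contains the whole proof of Theorem \ref{thm-1.1}. The remaining sections are supplements: Section \ref{sect-3} proves Theorem \ref{thm-1.2}, and Section \ref{sect-4} proves Theorem \ref{thm-1.3}.

\section{Conformally complex space forms}\label{sect-2}

Let $(M,g)$ be a conformally complex space form, which we may take to be connected. Replacing $g$ by $\alpha g$ fixes the operator $W(x,y)$ and multiplies the operators $R_0(x,y)$ and $R_\Phi(x,y)$ by $\alpha$. Taking $\alpha=|\lambda_1|$, we may assume that $\lambda_1=\varepsilon=\pm1$. With $h:=s+\frac12(\lambda_0-\varepsilon)g$, we then have
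\begin{equation}\label{eqn-2.a}
R=\varepsilon(R_0+R_\Phi)+L_h\,.
\end{equation}

Extend all tensors, including $g$, complex multilinearly, and write $\omega_{;x}$ for $\nabla_x\omega$, and similarly for other tensors. Capital letters $X,U,V$ denote vectors in the $\sqrt{-1}$ eigenspace $\mathcal T=\{x-\sqrt{-1}\Phi x:x\text{ real}\}$ of $\Phi$. As $\Phi$ is orthogonal, $g$ and $\omega$ vanish on $\mathcal T$ and on $\bar{\mathcal T}$. Differentiating $\Phi^2=-\id$ shows that $\Phi_{;x}$ anticommutes with $\Phi$, so it maps $\mathcal T$ into $\bar{\mathcal T}$. Hence
\begin{equation}\label{eqn-2.b}
\omega_{;x}(U,\bar V)=0\,;\quad\text{in particular,}\quad\omega_{;x}(e,\Phi e)=0\quad\text{for real }e\,.
\end{equation}

\begin{lemma}\label{lem-2.1}
Suppose that Equation (\ref{eqn-2.a}) holds and that $m\ge8$. Then:
\begin{enumerate}
\item $d\omega=0$.
\item $\nabla\Phi=0$.
\item $h=0$.
\end{enumerate}
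\end{lemma}

\begin{proof}
Let $x,y,z,u,v$ be complex tangent vectors such that
$$\{x,y,z\}\perp\{u,\Phi u,v,\Phi v\}\,.$$
Differentiate Equation (\ref{eqn-2.a}) in the direction $x$ and evaluate on $(y,z,u,v)$. The tensor $R_0$ is parallel. Every term arising from $L_h$, or from the first two products in Equation (\ref{eqn-1.b}), retains an undifferentiated factor $g$ or $\omega$ which pairs one of $y,z$ with one of $u,v$. All these terms vanish, leaving
$$R_{;x}(y,z,u,v)=-2\varepsilon\{\omega_{;x}(y,z)\,\omega(u,v)+\omega(y,z)\,\omega_{;x}(u,v)\}\,.$$
Let $\sigma$ denote the cyclic sum over $x,y,z$, so that $d\omega(x,y,z)=\sigma\,\omega_{;x}(y,z)$. The second Bianchi identity $\sigma R_{;x}(y,z,u,v)=0$ becomes
\begin{equation}\label{eqn-2.c}
d\omega(x,y,z)\,\omega(u,v)+\sigma\{\omega(y,z)\,\omega_{;x}(u,v)\}=0\,.
\end{equation}

Let $x,y,z$ be any real vectors. Together with their images under $\Phi$, they span at most $6$ dimensions. So there is a real unit vector $e$ with $\{e,\Phi e\}\perp\{x,y,z\}$. Put $(u,v)=(e,\Phi e)$ in Equation (\ref{eqn-2.c}). The cyclic sum vanishes by Equation (\ref{eqn-2.b}), and $\omega(e,\Phi e)=1$. Thus $d\omega(x,y,z)=0$, which is Assertion (1).

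Next let $X,U,V\in\mathcal T$. In the same way, choose a real unit vector $e$ with $\{e,\Phi e\}\perp\{X,U,V\}$. Since $g$ vanishes on $\mathcal T$, we may put $(x,y,z)=(X,e,\Phi e)$ and $(u,v)=(U,V)$ in Equation (\ref{eqn-2.c}). As $\omega(U,V)=\omega(X,e)=\omega(\Phi e,X)=0$, a single term survives:
$$\omega_{;X}(U,V)=0\,.$$
(This says that $\Phi$ is integrable.) By Equation (\ref{eqn-2.b}) and Assertion (1),
\begin{equation}\label{eqn-2.d}
\omega_{;\bar X}(U,V)=d\omega(\bar X,U,V)=0\,.
\end{equation}
The last two displays, Equation (\ref{eqn-2.b}), and their conjugates account for all the components of $\nabla\omega$. This proves Assertion (2).

Finally, let $\{a,\Phi a,b,\Phi b\}$ be real and orthonormal. By Equation (\ref{eqn-2.a}), we have $R(a,b,b,a)=\varepsilon+h(a,a)+h(b,b)$ and $R(a,b,\Phi b,\Phi a)=\varepsilon$, so
\begin{equation}\label{eqn-2.e}
h(a,a)+h(b,b)=R(a,b,b,a)-R(a,b,\Phi b,\Phi a)\,.
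\end{equation}
The right side is zero, because the parallel tensor $\Phi$ commutes with $R(a,b)$. Any unit vector $a$ lies in an orthonormal set $\{a,\Phi a,b,\Phi b,c,\Phi c\}$. Any two of the three numbers $h(a,a)$, $h(b,b)$, $h(c,c)$ have sum zero, so all three vanish. This proves Assertion (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.1}]
By Lemma \ref{lem-2.1}, the rescaled metric has $R=\varepsilon(R_0+R_\Phi)$ and $\nabla R=0$. It is therefore locally symmetric, with the curvature tensor of $\mathbb{CP}^n$ if $\varepsilon=1$ and of ${}^*\mathbb{CP}^n$ if $\varepsilon=-1$. By Cartan's theorem \cite[Chapter VI, \S7]{KN}, it is locally isometric to that space.
\end{proof}

\section{Dimension six}\label{sect-3}

When $m=6$, the vector $e$ of Section \ref{sect-2} exists only for special triples. These are enough to show that $g$ is {\it nearly K\"ahler}, that is, $\Phi_{;x}x=0$ for all $x$. We can then use the following identity of Gray \cite{Gr}, valid on any nearly K\"ahler manifold:
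\begin{equation}\label{eqn-3.a}
R(x,y,y,x)-R(x,y,\Phi y,\Phi x)=|\Phi_{;x}y|^2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-1.2}]
Normalize $g$ as before; Equations (\ref{eqn-2.a}), (\ref{eqn-2.b}), (\ref{eqn-2.c}) and (\ref{eqn-2.e}) still hold. The first substitution in Equation (\ref{eqn-2.c}) applies to the triple $(x,\Phi x,y)$ and gives $d\omega(x,\Phi x,y)=0$. Thus $d\omega(\bar X,X,\cdot)=0$, and by polarization $d\omega(\bar X,U,\cdot)=0$. So Equation (\ref{eqn-2.d}) holds. The second substitution applies when $X=U$ and gives $\omega_{;U}(U,V)=0$.

Consequently $\psi(x,y,z):=\omega_{;x}(y,z)$ is alternating on $\mathcal T$ and on $\bar{\mathcal T}$, and vanishes on triples of mixed type. In other words, $\psi$ is a $3$-form, so that $g$ is nearly K\"ahler, and
$$\psi(\Phi x,y,z)=\psi(x,\Phi y,z)=\psi(x,y,\Phi z)\,.$$
In particular $\psi(x,\Phi x,\cdot)=0$. For an orthonormal basis $\{a,\Phi a,b,\Phi b,c,\Phi c\}$, Equations (\ref{eqn-2.e}) and (\ref{eqn-3.a}) now give
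$$h(a,a)+h(b,b)=|\Phi_{;a}b|^2=\psi(a,b,c)^2+\psi(a,b,\Phi c)^2\,.$$
The right side is symmetric in $a,b,c$. Hence $h(a,a)=h(b,b)$ for all unit vectors $a,b$ with $b\perp\{a,\Phi a\}$. Any two unit vectors $a,a'$ admit a common such $b$, so $h=fg$ for some function $f$. Then $\rho=(8\varepsilon+10f)g$, and $f$ is constant by Schur's lemma.

It follows that $\nabla R=\varepsilon\nabla R_\Phi$. For $x,y,z\in\{a,b,c\}$, Equation (\ref{eqn-1.b}) yields
$$\varepsilon R_{;x}(y,z,a,\Phi a)=g(y,a)\psi(x,z,a)-g(z,a)\psi(x,y,a)-2\psi(x,y,z)\,.$$
Summing over the cyclic permutations of $(a,b,c)$, we obtain $0=-8\psi(a,b,c)$ from the Bianchi identity. Replacing $c$ by $\Phi c$ gives $\psi(a,b,\Phi c)=0$ as well. Thus $\psi=0$ and $f=0$, and we conclude as in the proof of Theorem \ref{thm-1.1}.
\end{proof}

\section{Conformally Osserman manifolds}\label{sect-4}

The pointwise information we need is due to Chi \cite{Chi}, and its last two assertions rest on the theory of vector fields on spheres. We state it for the Weyl tensor.

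\begin{theorem}\label{thm-4.1}
Suppose that the spectrum of $\tilde J_W(x)$ is the same for all unit vectors $x\in T_PM$.
\begin{enumerate}
\item If there is a single eigenvalue, then $W_P$ is a multiple of $R_0$.
\item If there are two eigenvalues, one of them simple, then $W_P=\lambda_0R_0+\lambda_1R_\Phi$ for a Hermitian almost complex structure $\Phi$ on $T_PM$, with $\lambda_1\ne0$.
\item If $m$ is odd, then case (1) occurs.
\item If $m\equiv2$ mod $4$, then case (1) or case (2) occurs.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-1.3} (1)]
A trace free multiple of $R_0$ is zero, so this follows from Theorem \ref{thm-4.1} (1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.3} (2)]
Theorem \ref{thm-4.1} gives $W=\lambda_0R_0+\lambda_1R_\Phi$ at each point, with $\lambda_1\ne0$. We must check that these data can be chosen smoothly. The eigenvalues of $\tilde J_W$ are $\lambda_0$, with multiplicity $m-2$, and $\lambda_0+3\lambda_1$. As the trace vanishes,
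$$3\lambda_1=-(m-1)\lambda_0\quad\text{and}\quad\Tr\{\tilde J_W(x)^3\}=\{(m-2)-(m-2)^3\}\lambda_0^3\,.$$
Thus $\lambda_0^3$ is smooth and nowhere zero. Hence $\lambda_0$, $\lambda_1$, and the tensor $R_\Phi$ are smooth.

Let $\{e_i\}$ be an orthonormal frame, and let $R_\Phi$ act on $2$-forms by
$$\beta\mapsto\tfrac12\textstyle\sum_{i,j}R_\Phi(\cdot,\cdot,e_j,e_i)\beta(e_i,e_j)=\Phi^*\beta+2\langle\beta,\omega\rangle\omega\,,$$
where $|\omega|^2=m/2$. This smooth operator has eigenvalue $m+1$ on $\mathbb R\omega$ and eigenvalues $\pm1$ on $\omega^\perp$. So $\mathbb R\omega$ is a smooth line bundle. A smooth local section of squared length $m/2$ equals $\pm\omega$ at each point. Since $R_{-\Phi}=R_\Phi$, we may take $\Phi$ to be smooth locally. Theorems \ref{thm-1.1} and \ref{thm-1.2} now apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.3} (3)]
Case (1) of Theorem \ref{thm-4.1} cannot occur where $W\ne0$. Case (2) therefore occurs throughout that open set, and Theorem \ref{thm-1.3} (2) applies to it.
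\end{proof}

\end{document}
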